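\documentclass[reqno]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\ca}{\mathcal}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\fp}{fix}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Sym}{Sym}
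\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[The exponent in Neumann's conjecture]{The exponent in Neumann's conjecture on fixed points in permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strong form of a conjecture of Peter Neumann, proved by Guralnick--Malle and Garzoni--Guralnick--Liebeck, gives every finite non-regular primitive group of degree $n$ an element fixing between $1$ and $n^{1/3}$ points. We show that $1/3$ can be replaced by any $\eps>0$, unless the group has a very restricted structure. Apart from the translations of an affine group, its composition factors must then have bounded order, except for groups of Lie type of bounded rank lying in the socle or among the components of an affine point-stabilizer. All these factors do occur. In particular, the exponent tends to $0$ for almost simple groups of growing rank, and whenever $\log|G|/\log n\to\infty$.
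\end{abstract}

\maketitle

\section{Introduction}

An element of a finite transitive permutation group fixes one point on average. This average may be produced by a few elements with very many fixed points, all other elements being derangements. For $G$ transitive of degree $n$, the extent to which this happens is measured by
\[
f(G)=\min\{\fp(g): g\in G,\ \fp(g)\ge 1\},
\]
where $\fp(g)$ is the number of fixed points of $g$. In his 1966 thesis \cite{N}, Neumann conjectured that $f(G)\le n^{1/2}$ when $G$ is primitive and not regular.

For an affine group $G=V\rtimes H$, the problem is to find an element of the irreducible linear group $H$ with a small fixed space. After work of Neumann \cite{N}, Segal and Shalev \cite{SS} and others \cite{IKMM,GMar}, Guralnick and Malle \cite{GM} obtained $f(G)\le n^{1/3}$ in this case. Recently Garzoni, Guralnick and Liebeck \cite{GGL} proved the same bound for all other primitive groups, so settling the conjecture.

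The exponent $1/3$ cannot be lowered, but the examples given in \cite{GM,GGL} to show this all come from the algebraic group $\PGL_2$. This leaves open the true size of $f(G)$ for primitive groups in general. Guralnick and Malle showed that a quasisimple group has an element whose eigenspaces are all of dimension $o(\dim W)$ on large irreducible complex modules $W$ \cite[Theorem 6.1]{GM}. They also constructed irreducible groups of arbitrarily large dimension in which every element fixes at least one ninth of the space \cite[Section 6]{GM}. So a large degree does not by itself force a small exponent.

Here we identify the obstruction, for primitive groups of all types. By the \emph{rank} of a simple group we mean its untwisted Lie rank if it is of Lie type, $m$ if it is $A_m$, and $0$ otherwise.

\begin{theorem}\label{t:main}
For every $\eps>0$ there is a constant $C$ with the following property. Let $G$ be a finite primitive permutation group of degree $n$. Then either there exists $g\in G$ with $1\le\fp(g)\le n^\eps$, or $G$ has a normal subgroup $N$ such that every composition factor of $G/N$ has order at most $C$, and one of the following holds.
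\begin{itemize}
\item[(i)] $N=\Soc(G)$ is a direct power of a non-abelian simple group which has order at most $C$ or is of Lie type of rank at most $C$.
\item[(ii)] $G=V\rtimes H$ is affine of characteristic $p$, and $N=V\rtimes L$. Here $L$ is a (possibly empty) central product of quasisimple groups of Lie type in characteristic $p$ of rank at most $C$, and the absolutely irreducible constituents of $L$ on $V$ have dimension at most $C$.
\end{itemize}
\end{theorem}

No type of composition factor can be removed from this description. Let $T$ be a simple group of Lie type of rank at most $r$. Centralizers in the ambient algebraic group have positive dimension, so $T\times T$ acting on $T$ has $f\ge n^{a}$, where $a>0$ depends only on $r$. In large characteristic the adjoint module is irreducible and every element of $T$ fixes a nonzero vector in it, which gives affine examples. Finally, if $f(G_0)\ge n_0^\eps$ for a non-regular primitive group $G_0$ of degree $n_0$, and $P$ is any transitive group of exponent $e$, then $f(G_0\wr P)\ge n^{\eps/e}$ in the product action. Thus all simple groups of bounded order occur in $G/N$, and $|G:N|$ cannot be bounded.

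Two steps of the proof deserve separate statements. Call a primitive action of an almost simple group with socle $S$ \emph{standard} if $S=A_m$ acts on subsets or partitions, or $S$ is classical and the point-stabilizer lies in Aschbacher's class $\ca C_1$, or $S=\Sp_d(2^a)$ acts on quadratic forms.

\begin{theorem}\label{t:simple}
For every $\eps>0$ there exists $r$ with the following property. Let $G$ be an almost simple primitive group of degree $n$ whose socle $S$ has rank greater than $r$. Then there exists $g\in S$ with $1\le \fp(g)\le n^\eps$. If the action is not standard, $g$ can be chosen so that in addition $|C_G(g)|\le n^\eps$.
\end{theorem}

\begin{theorem}\label{t:cycles}
For every $\eps>0$ there exists $C$ such that every transitive group of degree $n$ with a composition factor of order greater than $C$ contains an element with at most $\eps n$ cycles.
\end{theorem}

Theorem \ref{t:main} also shows that a condition on the order of the group is enough to make the exponent small.

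\begin{corollary}\label{c:poly}
For every $\eps>0$ there exists $c$ such that the following hold.
\begin{itemize}
\item[(i)] Every primitive group of degree $n$ and order greater than $n^c$ contains an element $g$ with $1\le\fp(g)\le n^\eps$.
\item[(ii)] Let $h\in\Z[X]$ be irreducible of degree $n$, with a root $\alpha$. Suppose that no field lies strictly between $\Q$ and $\Q(\alpha)$, and that the splitting field of $h$ has degree greater than $n^c$. Then, for a set of primes $p$ of positive density, $h$ has between $1$ and $n^\eps$ roots in $\F_p$.
\end{itemize}
\end{corollary}

The paper is laid out as follows. In Section \ref{s:red} we reduce Theorems \ref{t:main} and \ref{t:cycles} to Theorem \ref{t:simple} and a statement on the representations of simple groups, Theorem \ref{t:modules}. The latter is a version of \cite[Theorem 6.1]{GM} in arbitrary characteristic, and is proved in Sections \ref{s:alt} and \ref{s:lie}. Theorem \ref{t:simple} is proved in Section \ref{s:as}, and Corollary \ref{c:poly} in Section \ref{s:cor}.

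We add a few words on methods. In \cite{GM,GGL}, fixed spaces in modular representations are mainly controlled by Scott's lemma, which cannot give a proportion below $1/3$. The proof of \cite[Theorem 6.1]{GM} relies on ordinary characters. For groups of large rank we use a different observation: certain commuting elements of large prime order have almost the same fixed space in \emph{every} module of coprime characteristic. A short chain of such comparisons reaches a set of subgroups that generates the whole group, so this common space is almost zero. The reduction uses Clifford theory in the spirit of Feit and Tits \cite{FT}, and is arranged so that the estimates do not deteriorate however many layers lie below a given composition factor. The use of normalizers to permute eigenspaces, and of elements with few cycles on the factors of the socle, follows \cite{GGL}.

We use the classification of finite simple groups, but no computer calculations. Our results are asymptotic, and do not replace the exact bound of \cite{GGL} for the groups in Theorem \ref{t:main}(i),(ii). We do not know whether $G/N$ in Theorem \ref{t:main} must have bounded exponent.

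\section{Preliminaries}

For a permutation $g$ of a finite set $\Delta$, let $\fpr(g,\Delta)$ be the proportion of points fixed by $g$, and let $\kappa(g,\Delta)$ be the number of cycles of $g$ divided by $|\Delta|$. For $g\in\GL(W)$, where $W$ is a finite-dimensional space over an algebraically closed field, put
\[
\phi(g,W)=\max_\lambda\frac{\dim\ker(g-\lambda)}{\dim W}.
\]
This depends only on the image of $g$ in $\PGL(W)$.

\begin{lemma}\label{l:fix}
Let $G\le\Sym(\Omega)$ and $g\in G$.
\begin{itemize}
\item[(i)] If $B$ is a transitive normal subgroup of $G$, then $\fp(g)\le|C_B(g)|$. In particular, if $B=T^t$ with $T$ non-abelian simple and $g$ has $k$ cycles on the factors, then $\fp(g)\le|T|^k$.
\item[(ii)] If $\Omega=\Gamma^t$, $G\le\Sym(\Gamma)\wr S_t$ and $g$ has $k$ cycles on the coordinates, then $\fp(g)\le|\Gamma|^k$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $g$ fixes $\alpha$. For $b\in B$, the point $\alpha^b$ is fixed by $g$ if and only if $bgb^{-1}\in B_\alpha g$. This holds for at most $|B_\alpha||C_B(g)|$ elements $b$, which gives the first bound. An element of $C_B(g)$, or a fixed point in (ii), is determined by one coordinate from each cycle.
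\end{proof}

\begin{lemma}\label{l:cyc}
\begin{itemize}
\item[(i)] For a permutation $g$ and positive integers $j,J$, we have $\fpr(g^j)\le j\kappa(g)$ and $\kappa(g)\le 1/J+\sum_{i=1}^J\fpr(g^i)$.
\item[(ii)] If $x$ is an automorphism of a finite elementary abelian group $V$, then $\fpr(x,V)\le|x|^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows by separating short cycles from long ones. For (ii), let $V$ be a $p$-group, assume $x\ne1$ and put $a=|V:C_V(x)|\ge p$. The order of $x$ on $V/C_V(x)$ is at most $a$, and an automorphism that is trivial on $C_V(x)$ and on $V/C_V(x)$ has order at most $p$. Hence $|x|\le a^2$.
\end{proof}

\begin{lemma}\label{l:phi}
Let $g\in\GL(W)$ and write $\phi=\phi(g,W)$.
\begin{itemize}
\item[(i)] If $g$ preserves a filtration of $W$ with quotients $W_i$, then $\phi\le\max_i\phi(g,W_i)$. If $W=W_1\otimes W_2$ and $g=g_1\otimes g_2$, then $\phi\le\phi(g_1,W_1)$.
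\item[(ii)] If $g$ permutes the set $\Delta$ of summands of a direct decomposition of $W$ into subspaces of equal dimension, then $\phi\le\kappa(g,\Delta)$.
\item[(iii)] $\phi^2\le\dim C_{\End(W)}(g)/(\dim W)^2\le\phi$.
\item[(iv)] Suppose $W=W_1\otimes\cdots\otimes W_t$ with $\dim W_i=e\ge2$, and $g$ permutes the subalgebras $\End(W_i)$ with a cycle of length $k$. Then $\phi\le2/k$.
\item[(v)] If $g$ normalizes a finite irreducible group $R\le\GL(W)$ with $R/Z(R)$ abelian, then $\phi^2\le\kappa(g,R/Z(R))$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The dimension of a kernel is subadditive in filtrations. For the second statement, put $g_2$ in triangular form.

(ii) An eigenvector for a given eigenvalue is determined by its components in one summand from each cycle.

(iii) The numbers $\dim\ker(g-\lambda)^i-\dim\ker(g-\lambda)^{i-1}$ have sum $\dim W$ and maximum $\phi\dim W$. The sum of their squares is the dimension of the centralizer.

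(iv) By the Skolem--Noether theorem, $g$ is a tensor product of isomorphisms between the factors. By (i) we may assume $t=k$. Identify the factors by means of $k-1$ of these isomorphisms, and choose a basis in which the last one is triangular. Filter $W$ by the sum of the indices of the basic tensors. On the quotients, $g$ permutes the coordinate lines by rotating the $k$-tuples of indices. So every eigenspace has dimension at most the number of rotation classes, which is at most $(e^k+(k-1)e^{k/2})/k\le 2e^k/k$.

(v) Representatives of the cosets of $Z(R)$ span $\End(W)$. They are eigenvectors for conjugation by $R$ with distinct characters, so they form a basis. Since $g$ permutes this basis up to scalars, we conclude by (ii) and (iii).
\end{proof}

\subsection*{Notation}
Throughout, $p$ is a prime, $K=\overline{\F_p}$, and $\Lie(p)$ is the set of simple groups of Lie type in characteristic $p$. We write $[m]=\{1,\dots,m\}$. No constant in the paper depends on $p$.

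\section{Reduction to simple groups}\label{s:red}

Besides Theorem \ref{t:simple}, the information that we need about simple groups is the following.

\begin{theorem}\label{t:modules}
For every $\delta>0$ there exist $r$, $D$ and $C_0$ such that the following hold for all $p$.
\begin{itemize}
\item[(i)] Let $S$ be a non-abelian simple group with $|S|>C_0$. Then there exists $s\in S$ such that $\phi(s,W)\le\delta$ for every irreducible projective $\mathbb CS$-module $W$ of dimension greater than $1$. Unless $S$ lies in $\Lie(p)$ and has rank at most $r$, the same element has this property over $K$ as well.
\item[(ii)] Let $L$ be a central product of quasisimple groups whose simple quotients lie in $\Lie(p)$, have rank at most $r$ and have order greater than $C_0$. Then there exists $s\in L$ such that $\phi(s,W)\le\delta$ for every irreducible $KL$-module $W$ of dimension greater than $D$.
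\end{itemize}
\end{theorem}

In this section we derive Theorem \ref{t:cycles} from Theorem \ref{t:modules} alone, and Theorem \ref{t:main} from Theorems \ref{t:modules} and \ref{t:simple}. We use the O'Nan--Scott theorem in the form given in \cite{LPS}: a primitive group is affine, almost simple, of simple diagonal type, in product action, or of twisted wreath type.

\subsection{Transitive groups}
Fix $0<\eta\le1/4$ and put
\[
J=\lceil2/\eta\rceil,\qquad\gamma=\eta/(2J),\qquad\delta=\gamma^2/(2J).
\]
Let $r,D,C_0$ be given by Theorem \ref{t:modules}. We call a simple group $S$, abelian or not, \emph{large} if $|S|>C_1$, where $C_1\ge\max(C_0,1/\delta)$ is sufficiently large in terms of $\eta$.

For large $S$ we define a subset $\Sigma$ of $S$. If $S$ is abelian, let $\Sigma=S\smallsetminus\{1\}$. Otherwise let $\Sigma$ be the $\Aut(S)$-class of the element in Theorem \ref{t:modules}(i). Then, for $s\in\Sigma$, $1\le j\le J$ and every transitive $S$-set $\Delta$ with $|\Delta|>1$,
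\begin{equation}\label{e:sigma}
|s^j|\ge\gamma^{-2}\qquad\text{and}\qquad\fpr(s^j,\Delta)\le\gamma.
\end{equation}
This is clear if $S$ is abelian. Otherwise, let $W$ be a nontrivial constituent of $\mathbb C^\Delta$. Since $\phi(s,W)\le\delta$, both $|s|$ and $\dim W$ are at least $1/\delta$. Counting fixed vectors in $\mathbb C^\Delta$ gives $\kappa(s,\Delta)\le\delta+1/|\Delta|\le2\delta$, and \eqref{e:sigma} follows from Lemma \ref{l:cyc}(i).

By an \emph{$S$-group} we mean a nontrivial finite group all of whose simple quotients are isomorphic to $S$. A nontrivial quotient of an $S$-group is again an $S$-group.

\begin{lemma}\label{l:Sgroup}
\begin{itemize}
\item[(i)] Let $S$ be a composition factor of a finite group $G$, and let $M_S$ be the smallest normal subgroup of $G$ such that $S$ is not a composition factor of $G/M_S$. Then $M_S$ is an $S$-group.
\item[(ii)] If $S$ is large and $M$ is an $S$-group, there is a random element $g$ of $M$ such that, for each epimorphism $\theta\colon M\to S$, we have $\theta(g)\in\Sigma$ with probability at least $1-1/|S|$.
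\end{itemize}
\end{lemma}

\begin{proof}
(i) If $M_S$ mapped onto a simple group $S'\not\cong S$, the intersection of the kernels of all such maps would contradict the minimality of $M_S$.

(ii) If $S$ is abelian, choose $g$ uniformly. Otherwise the quotient of $M$ by the intersection of its maximal normal subgroups is some $S^k$, and we take any $g$ mapping into $\Sigma^k$.
\end{proof}

\begin{lemma}\label{l:perm}
Let $S$ be large, and let $M$ be an $S$-group acting transitively on a set $\Delta$ with $|\Delta|>1$. Then there is an epimorphism $\theta\colon M\to S$ such that $\fpr(g^j,\Delta)\le\gamma$ whenever $\theta(g)\in\Sigma$ and $1\le j\le J$. In particular $\kappa(g,\Delta)\le\eta$ for such $g$.
\end{lemma}

\begin{proof}
The last statement follows from the first by Lemma \ref{l:cyc}(i). For the first we use induction on $n=|\Delta|$. Passing to a system of blocks does not decrease fixed point ratios, so we may assume that $M$ is primitive and faithful. Write $x=g^j$, and assume that $x$ fixes a point. For any choice of $\theta$ we have $|x|\ge\gamma^{-2}$ by \eqref{e:sigma}. So if $M$ is affine, we are done by Lemma \ref{l:cyc}(ii).

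Suppose next that $M$ is in product action, or of twisted wreath type, or of simple diagonal type and transitive on the simple factors of its socle. Let $\Delta'$ be the set of coordinates in the first case, and the set of simple factors in the other two. Then $M$ is transitive on $\Delta'$, and $k=|\Delta'|$ satisfies $1<k<n$. Choose $\theta$ for the action on $\Delta'$ by induction. Then $x$ has at most $(1+\gamma)k/2\le3k/5$ cycles on $\Delta'$. Since $k!\ge|S|$, we may assume $k\ge\max(10,\gamma^{-3})$. In the notation of Lemma \ref{l:fix}, the degree $n$ is $|\Gamma|^k$, $|T|^k$ or $|T|^{k-1}$, respectively. That lemma gives $\fp(x)\le n^{2/3}$, so $\fpr(x)\le n^{-1/3}\le\gamma$.

In the remaining cases the socle is $T$ or $T\times T$, where $T$ is a non-abelian simple normal subgroup of $M$. Note that $|S|\le|\Aut(T)|$. If the socle is $T\times T$, then $T$ is regular and $x$ acts on $\Delta$ as a nontrivial automorphism of $T$. So $1/\fpr(x)$ is the index of a proper subgroup of $T$, which exceeds $1/\gamma$ when $C_1$ is large.

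Finally let $M$ be almost simple. If $S$ is non-abelian then $M=T\cong S$, as $\Out(T)$ is soluble, and \eqref{e:sigma} applies. If $S$ has prime order, this prime divides $|\Out(T)|$, so $T$ is of Lie type over a field of size $q\ge|S|-1$. By \cite[Theorem 1]{LS}, every non-identity element of $M$ has fixed point ratio $O(q^{-1/2})$, with an absolute implied constant. This is at most $\gamma$ when $C_1$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cycles}]
We may assume $\eps\le1/2$. Take $\eta=\eps/2$, and let $S$ be a large composition factor of the transitive group $G$. The normal subgroup $M_S$ has no fixed points. Choose $g\in M_S$ as in Lemma \ref{l:Sgroup}(ii), and apply Lemma \ref{l:perm} to each orbit of $M_S$. The expected value of $\kappa(g)$ is then at most $\eta+1/|S|\le\eps$.
\end{proof}

\subsection{Affine groups}
We keep the notation of the previous subsection.

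\begin{lemma}\label{l:lin}
Let $S$ be large, and let $M\le\GL(W)$ be an irreducible $S$-group, where $W$ is a vector space over $K$. Then one of the following holds.
\begin{itemize}
\item[(a)] There is an epimorphism $\theta\colon M\to S$ such that $\dim C_W(g)\le\eta^{1/2}\dim W$ whenever $\theta(g)\in\Sigma$.
\item[(b)] $S\in\Lie(p)$ has rank at most $r$, and $M$ is a central product of quasisimple groups.
\item[(c)] $S$ is abelian, and $M$ has a quasisimple normal subgroup $E$, homogeneous on $W$, such that $|S|$ divides the order of the image of $M$ in $\Out(E/Z(E))$.
\end{itemize}
\end{lemma}

\begin{proof}
If $W$ is imprimitive, (a) holds by Lemmas \ref{l:perm} and \ref{l:phi}(ii). So assume that $W$ is primitive, and put $Z=Z(M)$. If $M=Z$, then $\dim W=1$ and (a) holds because $g\ne1$. Otherwise let $R/Z$ be a minimal normal subgroup of $M/Z$. As $W$ is homogeneous for $R$, we have $W=W_1\otimes W_2$, with $R$ acting irreducibly on $W_1$ and trivially on $W_2$. Each $g\in M$ has the form $g_1\otimes g_2$, and $\phi(g,W)\le\phi(g_1,W_1)$.

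Suppose that $R/Z$ is abelian. Abelian normal subgroups of $M$ are scalar, so $Z(R)=Z$ and $R/Z$ is not cyclic. Hence $M$ acts nontrivially on $R/Z$, and we choose $\theta$ to factor through this action. For $\theta(g)\in\Sigma$, Lemma \ref{l:cyc} and \eqref{e:sigma} give $\kappa(g,R/Z)\le\eta$. Now (a) follows from Lemma \ref{l:phi}(v).

Suppose that $R/Z$ is a product of $t>1$ non-abelian simple groups. Then $W_1$ is a tensor product of $t$ spaces, permuted transitively by $M$. Lemma \ref{l:perm} gives $\theta$ such that each $g$ with $\theta(g)\in\Sigma$ has a cycle of length at least $1/\eta$ on them. So (a) follows from Lemma \ref{l:phi}(iv).

We may now assume that the minimal normal subgroups $T_1,\dots,T_k$ of $M/Z$ are all non-abelian simple. Then $M/Z$ embeds in $\prod\Aut(T_i)$. Take $R/Z=T_1$. If $S$ is abelian, the image of $M$ in $\Aut(T_1)$ is an $S$-group, so it properly contains $T_1$, and (c) holds with $E=R'$. If $S$ is non-abelian then $M$ is perfect, so $M/Z=\prod T_i\cong S^k$ and $M$ is a central product of quasisimple groups. Let $\theta$ be the projection to $T_1$. By Theorem \ref{t:modules}(i) applied to $W_1$, either (a) or (b) holds.
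\end{proof}

\begin{proposition}
Theorem \ref{t:main} holds for affine groups.
\end{proposition}

\begin{proof}
Let $G=V\rtimes H$, where $H$ is irreducible on the $\F_p$-space $V$, and put $\overline V=V\otimes K$. We may assume that $\eps\le1$ and
\begin{equation}\label{e:big}
\dim C_{\overline V}(h)>\eps\dim\overline V\quad\text{for all }h\in H.
\end{equation}
Take $\eta=\eps^2/4$. For any normal subgroup $M$ of $H$, the $KM$-module $\overline V$ is completely reducible, and its constituents are conjugate under $H$ and the Galois group. So they have equal dimensions, and $M$ induces isomorphic groups on them.

Let $S$ be a large composition factor of $H$, and consider $M_S\trianglelefteq H$. Then Lemma \ref{l:lin}(a) fails for some constituent of $M_S$ on $\overline V$. Indeed, otherwise the random element of Lemma \ref{l:Sgroup}(ii) would fix on average a proportion at most $\eta^{1/2}+1/|S|\le\eps$ of $\overline V$, contrary to \eqref{e:big}.

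Suppose first that $S$ is non-abelian. Then Lemma \ref{l:lin}(b) holds for one constituent, and hence for all. The elements of $M_S$ that are scalar on each constituent form a central subgroup, and the quotient by it is a subdirect product of copies of $S$, hence a direct power of $S$. Since $M_S$ is perfect, it is a central product of quasisimple groups.

Let $L$ be the product of the subgroups $M_S$ over all large non-abelian $S$. Then $L$ is as in Theorem \ref{t:modules}(ii), and $H/L$ has no large non-abelian composition factor. By Theorem \ref{t:modules}(ii) and \eqref{e:big}, the constituents of $L$ on $\overline V$ have dimension at most $D$.

It remains to bound $|S|$ when $S$ is a large abelian composition factor. For some constituent $W$, the image $M$ of $M_S$ in $\GL(W)$ satisfies Lemma \ref{l:lin}(c). Put $T=E/Z(E)$. If $T$ is not large, then $|S|\le|\Out(T)|$ is bounded. If $T$ is large, it is not a composition factor of $M_S/(M_S\cap L)$, so $E$ lies in the image of $M_S\cap L$. Hence an irreducible $E$-submodule $W_1$ of $W$ has dimension at most $D$. Since $W$ is homogeneous for $E$, the image $X$ of $M$ in $\Aut(T)$ embeds in $\PGL(W_1)$, and so in $\GL_{D^2}(K)$.

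By the theorem of Larsen and Pink \cite[Theorem 0.2]{LP}, $X$ has a normal subgroup of index bounded in terms of $D$ which, modulo a soluble normal subgroup of $X$, is a direct product of non-abelian simple groups. As $X$ is almost simple, this subgroup lies in $T$. So $|S|\le|X:T|$ is bounded.
\end{proof}

\subsection{Non-affine groups}

\begin{proposition}
Theorem \ref{t:main} holds for groups with non-abelian socle.
\end{proposition}

\begin{proof}
Assume $f(G)>n^\eps$. In this proof, bounded means bounded in terms of $\eps$. Let $H$ be a point-stabilizer, $N=\Soc(G)$, and $B=T^t$ a minimal normal subgroup. Then $G=BH$ and $N=BC_G(B)$. Let $Y$ be the kernel of the transitive action of $G$ on the simple factors of $B$. By \cite{LPS}, we are in one of three cases.
\begin{itemize}
\item[(A)] $G\le G_0\wr S_t$ acts on $\Gamma^t$, where $t\ge1$ and $G_0$ is an almost simple primitive group on $\Gamma$ with socle $T$.
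\item[(B)] $G$ is of simple diagonal type, or in a product action built from that type. Here $n\ge|N|^{1/2}$, and $H$ contains a full diagonal subgroup of $N$.
\item[(C)] $G$ is of twisted wreath type. Here $n=|B|$, and $T$ is a section of $G/Y$.
\end{itemize}

By Lemma \ref{l:fix}, an element of $H$ with $k$ cycles on the factors of $B$ fixes at most $n^{2k/t}$ points. So every element of $G/Y$ has more than $\eps t/2$ cycles. By Theorem \ref{t:cycles}, the composition factors of $G/Y$ have bounded order.

Next we show that $T$ has bounded rank. In case (C), even $|T|$ is bounded, by the previous paragraph. Suppose that the rank is large. In case (A), Theorem \ref{t:simple} gives $x\in T$ fixing between $1$ and $|\Gamma|^\eps$ points of $\Gamma$, and $(x,\dots,x)$ contradicts $f(G)>n^\eps$. In case (B), choose $x\in T$ with $|C_T(x)|\le|T|^{\eps/2}$; a cycle of length $m$ or $m-1$ in $A_m$, or a regular unipotent element in a classical group, will do. The corresponding diagonal element of $H$ fixes at most $|N|^{\eps/2}\le n^\eps$ points, again a contradiction.

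It remains to bound the primes $\ell$ dividing the order of the soluble group $Y/N\le\Out(T)^t$. We may assume that $\ell$ is large compared with the rank of $T$. Then $T=(\bG^F)'$, where $\bG$ is a simple adjoint algebraic group and $F$ is a Steinberg endomorphism, and a Sylow $\ell$-subgroup of $\Out(T)$ is generated by a field automorphism.

Let $a$ be an $\ell$-element of $\Aut(T)$ that is not inner. Some power of $a$ is conjugate to $x\sigma$, where $x\in T$ and $\sigma$ is a Steinberg endomorphism with $\sigma^\ell=F$. By the Lang--Steinberg theorem,
\[
|C_T(a)|\le|\bG^{x\sigma}|=|\bG^\sigma|\le|T|^{9/\ell}.
\]
For the last inequality, let $q_0\ge\sqrt2$ be the absolute value of the eigenvalues of $\sigma$ on the character group of a $\sigma$-stable maximal torus. The order formulae give $|\bG^\sigma|\le q_0^{3\dim\bG}$ and $|T|\ge q_0^{\ell\dim\bG/3}$.

Now take a Sylow $\ell$-subgroup of $H\cap Y$. Since $G$ is transitive on the factors of $B$, it has nontrivial image in the outer automorphism group of each factor. By averaging, one of its elements $h$ induces an inner automorphism on at most $t/\ell$ factors. Then $\fp(h)\le|C_B(h)|\le|B|^{10/\ell}$. On the other hand, as $T$ has bounded rank, its proper subgroups have index at least $|T|^b$ for some $0<b\le1/2$ depending only on $\eps$ \cite{LaS}. So $n\ge|B|^b$ in all cases, and $\ell\le10/(b\eps)$.
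\end{proof}

\section{Modules for alternating groups}\label{s:alt}

In this section $A$ is $A_m$ or its double cover, where $m\ge8$, and $W$ is an arbitrary finite-dimensional $A$-module over an algebraically closed field. We identify elements and subgroups of odd order in $A_m$ with their unique lifts of the same order.

For $X\subseteq[m]$ with $|X|\ge3$, let $A(X)$ be the subgroup of $A$ generated by the $3$-cycles on $X$. A subgroup of $A$ that maps onto $\Alt(X)$ has index at most $2$ in the preimage of $\Alt(X)$, and so contains $A(X)$. Put $w_k=\dim C_W(A([k]))$.

\begin{lemma}\label{l:convex}
For $3\le k\le m$ we have $w_k\le w_m+\dfrac{m-k}{m-3}\dim W$.
\end{lemma}

\begin{proof}
Let $4\le i<m$, and let $X,X'$ be $i$-sets meeting in $i-1$ points. The fixed spaces of $A(X)$ and $A(X')$ both lie in that of $A(X\cap X')$, and their intersection is that of $A(X\cup X')$. Hence $w_i-w_{i+1}\le w_{i-1}-w_i$. So the $m-3$ differences $w_i-w_{i+1}$, for $3\le i<m$, form a non-increasing sequence, whose sum is at most $\dim W$. The result follows.
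\end{proof}

\begin{lemma}\label{l:chain}
Let $\ell\ge5$ be a prime different from the characteristic, with $m\ge\ell^2+2$. Let $m'$ be the largest multiple of $\ell^2$ not exceeding $m-2$, and let $s$ be a product of $m'/\ell$ disjoint $\ell$-cycles. Then
\[
\phi(s,W)\le\frac{w_m}{\dim W}+\frac{\ell^2+1}{m-3}+\frac5{\ell-1}.
\]
\end{lemma}

\begin{proof}
Put $\beta=\dim W/(\ell-1)$. If $u$ is a product of disjoint $\ell$-cycles with support $[m']$, let $Q_u$ be the elementary abelian group generated by these cycles. We make two observations. In both, the two points outside $[m']$ allow us to take the normalizing permutations to be even.

\smallskip
(1) \emph{Each eigenspace of $u$ on $[W,Q_u]$ has dimension at most $\beta$. In particular $C_W(Q_u)$ has codimension at most $\beta$ in $C_W(u)$.}

Indeed, $N_A(Q_u)$ can raise the cycles of $u$ independently to any powers prime to $\ell$. In each orbit of this group of scalings on the nontrivial characters of $Q_u$, at most a proportion $1/(\ell-1)$ of the characters take a given value at $u$. Characters in the same orbit have the same multiplicity in $W$, and (1) follows.

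\smallskip
(2) \emph{If $Q=\gen{u,v}\cong C_\ell^2$ has support $[m']$ and is semiregular on it, then $C_W(Q)$ has codimension at most $\beta$ in $C_W(u)$.}

Indeed, $N_A(Q)$ induces $\GL_2(\ell)$ on $Q$. So it is transitive on the $\ell^2-1$ nontrivial characters, of which only $\ell-1$ are trivial at $u$.

\smallskip
Put $b=m'/\ell$, and identify the support $[m']$ of $s$ with $\Z/\ell\times\Z/b$ so that $s$ adds $1$ to the first coordinate. Let $x_1$ and $x_2$ act on the second coordinate as
\[
(0,\dots,\ell-1)(\ell,\dots,2\ell-1)\cdots\qquad\text{and}\qquad(1,\dots,\ell)(\ell+1,\dots,2\ell)\cdots,
\]
respectively. Then (2) applies to $\gen{s,x_1}$ and $\gen{s,x_2}$, and (1) applies to $s$, $x_1$ and $x_2$. So, setting $R=\gen{Q_s,Q_{x_1},Q_{x_2}}$, we find that $C_W(R)$ has codimension at most $5\beta$ in $C_W(s)$.

The group $R$ is transitive on $[m']$ and is generated by $\ell$-cycles. An $\ell$-cycle cannot move a block of size greater than $1$, so $R$ is primitive. By Jordan's theorem it induces $\Alt([m'])$. Hence $\dim C_W(s)\le w_{m'}+5\beta$. The other eigenspaces of $s$ have dimension at most $\beta$ by (1), and we conclude by Lemma \ref{l:convex}.
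\end{proof}

\section{Modules for groups of Lie type}\label{s:lie}

\subsection{Large rank}

\begin{proposition}\label{p:large}
For every $\delta>0$ there exists $r\ge8$ with the following property. For every $p$, every simple group $S$ of rank greater than $r$ contains an element $s$ such that $\phi(s,W)\le\delta$ for all irreducible projective modules $W$ of dimension greater than $1$, over $\mathbb C$ or over $K$.
\end{proposition}

\begin{proof}
Let $\ell$ be the smallest prime other than $p$ with $\ell\ge5+10/\delta$. Let $\widetilde S$ be the universal cover of $S$, so that $W$ is an $\widetilde S$-module with $C_W(\widetilde S)=0$. If $S=A_m$, the result is immediate from Lemma \ref{l:chain}.

Let $S$ be classical, with natural module defined over $\F$. As the rank is large, $\widetilde S$ is the group of simply connected type. Let $m$ be the dimension of the natural module in the linear case, and its Witt index otherwise. Then $\widetilde S$ has a standard subgroup $\SL_m(\F)$ inside a Levi subgroup. Let $A=A_m$ be its group of even permutation matrices. By Lemma \ref{l:chain}, it is enough to prove that $w_m\le70\dim W/(m-3)$.

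Let $B$ be the standard quasisimple subgroup acting on the last five basis vectors in the linear case, and on the orthogonal complement of the first $m-5$ hyperbolic pairs otherwise. It is a classical group of dimension between $5$ and $12$. It commutes with $A([m-5])$ and contains a $3$-cycle $z\in A$. The $A$-conjugates of $B$ contain the root subgroups for all simple roots and their negatives, so $\gen{A,B}=\widetilde S$.

By \cite[Theorem 4.2]{GS}, a simple classical group of dimension $d\ge5$ is generated by $d+1$ conjugates of any non-identity element. So $B$ is generated by elements $b_izb_i^{-1}$, where $b_1,\dots,b_{13}\in B$. Put
\[
U=C_W(A),\qquad U'=C_W(A([m-5])).
\]
Then $U'$ is $B$-invariant, and by Lemma \ref{l:convex} its subspace $U$ has codimension at most $5\dim W/(m-3)$. The intersection $U\cap b_1U\cap\dots\cap b_{13}U$ is fixed by $A$ and by $B$, so it is zero. Hence $w_m\le\dim U'\le70\dim W/(m-3)$.
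\end{proof}

\subsection{Bounded rank}
Fix $r$. Let $\bG$ be a simply connected simple algebraic group of rank at most $r$ over the algebraic closure of a finite field. We call an element $s$ of a maximal torus \emph{$J$-regular} if $\alpha(s)$ has order greater than $J$ for every root $\alpha$.

Let $F$ be a Steinberg endomorphism of $\bG$, and let $\bT$ be an $F$-stable maximal torus in an $F$-stable Borel subgroup with unipotent radical $\mathbf U$. Let $X$ be the character group of $\bT$. Then $F$ acts on $X\otimes\mathbb R$ as $q$ times an isometry of finite order, for some real $q>1$. We refer to \cite{MT} for this setting.

\begin{lemma}\label{l:regular}
If $q$ is sufficiently large in terms of $r$ and $J$, then $\bT^F$ contains a $J$-regular element.
\end{lemma}

\begin{proof}
The characters that are trivial on $\bT^F$ form the lattice $(F-1)X$, and $\|(F-1)\chi\|\ge(q-1)\|\chi\|$. So for each root $\alpha$, the order of the cyclic group $\alpha(\bT^F)$ tends to infinity with $q$. This group has at most $J^2$ elements of order at most $J$. Hence the proportion of $J$-regular elements in $\bT^F$ tends to $1$.
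\end{proof}

The bound on $C_W(U)$ in the next proof is a standard Hecke algebra argument; compare \cite{GT}.

\begin{lemma}\label{l:cross}
Let $s\in\bT^F$ be $J$-regular, assume that $\bG^F$ is quasisimple, and let $\omega$ be the order of the Weyl group of $\bG$. If $W$ is a nontrivial irreducible $\bG^F$-module over an algebraically closed field of non-defining characteristic, then $\phi(s,W)\le(\omega+1)/J$.
\end{lemma}

\begin{proof}
Let $U=\mathbf U^F$, with derived series $U=U_0>U_1>\dots>1$. Each space $C_W(U_{i+1})/C_W(U_i)$ is a direct sum of weight spaces for nontrivial characters of $U_i/U_{i+1}$, and these are permuted by $s$. For $1\le j\le J$ we have $C_U(s^j)=1$. By coprime action, $s^j$ fixes no nontrivial element of $U_i/U_{i+1}$, and hence no nontrivial character. So all cycles of $s$ on these weight spaces are longer than $J$. By Lemma \ref{l:phi}(i),(ii), every eigenspace of $s$ on $W$ has dimension at most $\dim C_W(U)+\dim W/J$. Since $U$ acts nontrivially, we also get $\dim W>J$.

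It remains to show that $\dim C_W(U)\le\omega$. Let $e=|U|^{-1}\sum_{u\in U}u$. If $C_W(U)=eW$ is nonzero, it contains an eigenvector $v$ for $\bT^F$. By irreducibility, $eW$ is spanned by the vectors $egv$ with $g\in\bG^F$. Up to scalars, $egv$ depends only on the Bruhat cell of $g$, and there are at most $\omega$ cells.
\end{proof}

We turn to the defining characteristic.

\begin{lemma}\label{l:kernel}
Let $\bG$ be defined over $K$, let $W$ be a restricted irreducible $\bG$-module, and let $e_1,e_2,\dots$ be the simple root vectors of its Lie algebra. For each $k\ge1$, the dimension of $\bigcap_j\ker(e_j^k)$ on $W$ is at most a constant $c(k,r)$.
\end{lemma}

\begin{proof}
Since $\dim W\le p^{\dim\mathbf U}$, we may assume that $p$ is large in terms of $k$ and $r$. Let $\mathfrak n$ be the Lie algebra of $\mathbf U$, and let $\ca U$ be its universal enveloping algebra. As $W$ is restricted, the vectors killed by $\mathfrak n$ form the highest weight line \cite[II.3]{J}, so every nonzero $\mathfrak n$-submodule contains this line. Let $\xi$ be the coordinate function of the highest weight. Then $v\mapsto(u\mapsto\xi(uv))$ embeds $W$ in the dual of $\ca U$, and embeds $\bigcap_j\ker(e_j^k)$ in the dual of
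\[
\ca U\Big/\sum_j\ca Ue_j^k.
\]

This quotient is graded by height. The corresponding quotient in characteristic zero is finite-dimensional \cite[21.4]{H}, so it vanishes in some degree $h=h(k,r)$. The degree $h$ part of the quotient over $\Z$ is then a finite group, so it also vanishes over $K$ for large $p$. For $p>3$ the algebra $\ca U$ is generated in degree $1$, so all higher degrees vanish too. Thus the dimension is bounded in terms of $k$ and $r$.
\end{proof}

The second half of the next proof is a Littlewood--Offord estimate, obtained by the Fourier method of \cite{Ha}.

\begin{lemma}\label{l:defining}
For every $\delta>0$ and $r$ there exist $J$ and $D$ with the following property. For $1\le i\le b$, let $W_i$ be a nontrivial restricted irreducible module for a simply connected simple algebraic group over $K$ of rank at most $r$, and let $s_i$ be a $J$-regular element of that group. If $W=W_1\otimes\dots\otimes W_b$ has dimension greater than $D$, then $\phi(s_1\otimes\dots\otimes s_b,W)\le\delta$.
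\end{lemma}

\begin{proof}
Take $J\ge3r/\delta$. Fix $i$, and let $d(\zeta)$ be the dimension of the $\zeta$-eigenspace of $s_i$ on $W_i$. If $\alpha_j$ is the root belonging to $e_j$, then $e_j^k$ maps this eigenspace to the one for $\zeta\alpha_j(s_i)^k$. By Lemma \ref{l:kernel},
\[
d(\zeta)\le c(k,r)+\sum_jd\big(\zeta\alpha_j(s_i)^k\big).
\]
For fixed $j$, the scalars $\zeta\alpha_j(s_i)^k$ with $1\le k\le J$ are distinct. Summing over these $k$ gives
\[
Jd(\zeta)\le\sum_{k=1}^Jc(k,r)+r\dim W_i.
\]
So there is $D_0=D_0(\delta,r)\ge2$ such that $\phi(s_i,W_i)\le\delta$ whenever $\dim W_i>D_0$. By Lemma \ref{l:phi}(i), we may now assume that $\dim W_i\le D_0$ for all $i$. Then $b\ge\log D/\log D_0$.

Let $\Lambda\le K^\times$ be a finite group containing all eigenvalues of all the $s_i$, and let $\pi_i$ be the probability distribution on $\Lambda$ given by the eigenvalues of $s_i$ on $W_i$. If $\lambda$ is the highest weight of $W_i$, then $\lambda-\alpha$ is also a weight for some simple root $\alpha$. So $\pi_i$ gives mass at least $1/D_0$ to each of two points whose ratio $\zeta_i$ has order greater than $J$. For a complex character $\chi$ of $\Lambda$ it follows that
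\[
1-|\widehat\pi_i(\chi)|^2=\frac12\sum_{x,y\in\Lambda}\pi_i(x)\pi_i(y)|\chi(x)-\chi(y)|^2\ge\frac{|1-\chi(\zeta_i)|^2}{D_0^2}.
\]
For uniformly random $\chi$, the value $\chi(\zeta_i)$ is uniform on a group of more than $J$ roots of unity. So $|1-\chi(\zeta_i)|\le\delta/3$ with probability at most $1/J+\delta/3\le2\delta/3$. By Fourier inversion and the inequality of arithmetic and geometric means,
\[
\phi(s_1\otimes\dots\otimes s_b,W)\le\mathbb E_\chi\prod_i|\widehat\pi_i(\chi)|\le\frac1b\sum_i\mathbb E_\chi|\widehat\pi_i(\chi)|^b\le\frac{2\delta}3+\Big(1-\frac{\delta^2}{9D_0^2}\Big)^{b/2}.
\]
This is at most $\delta$ when $D$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:modules}]
Take $r$ from Proposition \ref{p:large}, which gives (i) for groups of rank greater than $r$. Take $J$ and $D$ from Lemma \ref{l:defining}, and increase $J$ so that the bound in Lemma \ref{l:cross} is at most $\delta$. If $C_0$ is large, every non-abelian simple group of rank at most $r$ and order greater than $C_0$ is of Lie type, has universal cover $\bG^F$, and has a $J$-regular element in $\bT^F$ by Lemma \ref{l:regular}. Lemma \ref{l:cross} now completes the proof of (i).

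For (ii), let $s$ be the product of one such element from each quasisimple factor of $L$. By Steinberg's restriction and tensor product theorems, an irreducible $KL$-module is a tensor product of Frobenius twists of restricted irreducible modules for the corresponding algebraic groups. A twist replaces a torus element by a $p^a$-th power, which is again $J$-regular. So Lemma \ref{l:defining} applies.
\end{proof}

This also completes the proof of Theorem \ref{t:cycles}.

\section{Almost simple groups}\label{s:as}

In this section we prove Theorem \ref{t:simple}. Let $H$ be a point-stabilizer. We assume that the rank of $S$ is sufficiently large in terms of $\eps$, so that $S$ is alternating or classical. For non-standard actions we use Liebeck's bound \cite{L}
\begin{equation}\label{e:nine}
|G|<n^9.
\end{equation}
By Lemma \ref{l:fix}(i), for these actions it is enough to find $g\in H\cap S$ with $|C_G(g)|\le n^\eps$. For standard actions, our elements are simplified versions of those in \cite[Sections 4 and 8]{GGL}.

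\subsection{Alternating groups}

\begin{lemma}
Theorem \ref{t:simple} holds if $S=A_m$.
\end{lemma}

\begin{proof}
If $G$ acts on $k$-subsets, choose an even permutation with at most three cycles that preserves a $k$-subset. It preserves at most $8$ subsets, while $n\ge m$.

If $G$ acts on partitions into $b$ parts of size $a$, let $g$ be the square of an $m$-cycle preserving one of them. Then $\fp(g)\le|C_{S_m}(g)|\le m^2$, while $n\ge2^{(a-1)(b-1)}\ge2^{m/4}$.

Otherwise $H$ is primitive on $[m]$. By the O'Nan--Scott theorem, $H$ is almost simple, or is the intersection of $G$ with one of $\mathrm{AGL}_d(p)$, $S_a\wr S_b$ and $T^k.(\Out(T)\times S_k)$, where $m=p^d$, $a^b$ or $|T|^{k-1}$ respectively. In each case $H\cap S$ is transitive on $[m]$ and has a composition factor whose order tends to infinity with $m$. By Theorem \ref{t:cycles}, it contains an element $g$ with at most $\eps m/10$ cycles on $[m]$. An element of $C_{S_m}(g)$ is determined by the image of one point from each cycle. So $|C_G(g)|\le m^{\eps m/10}\le n^\eps$ by \eqref{e:nine}.
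\end{proof}

\subsection{Classical groups: standard actions}
From now on $S$ is classical, with natural module $V=\F_q^d$. In the unitary case, $q$ is a square.

\begin{lemma}
Theorem \ref{t:simple} holds if $S$ is classical and the action is standard.
\end{lemma}

\begin{proof}
We have $n\ge q^{d/2}$ \cite[Section 5.2]{KL}. So it suffices to find $g\in H\cap S$ with $\fp(g)\le q^c$, where $c$ is an absolute constant. If $H\cap S$ is parabolic, a regular unipotent element fixes exactly one point, since it lies in a unique Borel subgroup.

Suppose that $H$ is the stabilizer of a decomposition $V=V_1\oplus V_2$ in the linear case, or of a nondegenerate subspace $V_1$ with $V_2=V_1^\perp$. Put $Y_i=V_i$ in the linear case. Otherwise let $Y_i$ be a maximal totally singular subspace of $V_i$, and let $\SL(Y_i)$ act dually on an opposite totally singular subspace and trivially on the perpendicular space of their sum.

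Take $g=g_1g_2$ with $g_i\in\SL(Y_i)$, where $g_i=1$ if $\dim Y_i\le20$ and $g_i$ is irreducible on $Y_i$ otherwise. We can arrange that the nontrivial irreducible summands of $g$ on $V$ are pairwise non-isomorphic. Indeed, for $y>20$ there are at least $q^{y-1}$ elements of norm $1$ in $\F_{q^y}$, and at most $3q^{y/2}+2y+1$ of them have to be avoided. There are at most four such summands, and $\dim C_V(g)\le84$. So $g$ has at most $q^{O(1)}$ invariant subspaces, as required.

If $H$ stabilizes a nonsingular $1$-space, use the same element with $V_1$ a nondegenerate $2$-space containing it. If $S=\Sp_d(q)$ acts on quadratic forms, carry out the construction inside the orthogonal group, with $V_1=0$. Two invariant forms differ by the square of an invariant linear form, so $\fp(g)\le q^2$.
\end{proof}

\subsection{Classical groups: classes $\ca C_2,\dots,\ca C_8$ and $\ca S$}

\begin{lemma}
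Theorem \ref{t:simple} holds if $S$ is classical and the action is not standard.
\end{lemma}

\begin{proof}
Put $\delta=\eps/80$ and $\overline V=V\otimes K$, where $p$ is the characteristic of $\F_q$. Let $X$ be the preimage of $H\cap S$ in the quasisimple classical group on $V$. It suffices to find $g\in X$ with $\phi(g,\overline V)\le\delta$. Indeed, a matrix centralizing $g$ modulo scalars conjugates $g$ to $\lambda g$ with $\lambda^d=1$. So, by Lemma \ref{l:phi}(iii), the image $\bar g$ of $g$ satisfies
\[
|C_G(\bar g)|\le d\,|\Out(S)|\,q^{\delta d^2}\le q^{2\delta d^2}
\]
for large $d$, while $n\ge q^{d^2/40}$ by \eqref{e:nine}.

By Aschbacher's theorem \cite{A}, $H$ lies in one of the classes $\ca C_2,\dots,\ca C_8,\ca S$. In class $\ca S$, the group $X$ contains a quasisimple group that is irreducible on $\overline V$. Its simple quotient has order at least $d^2$, so one of the two parts of Theorem \ref{t:modules} provides $g$.

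For the other classes we use the descriptions in \cite[Chapter 4]{KL}. They show that, given $k$, one of the following holds once $d$ is large.
\begin{itemize}
\item[(a)] $X$ contains a quasisimple classical group of rank greater than $k$ with no trivial composition factor on $\overline V$. This covers $\ca C_4$, $\ca C_5$ and $\ca C_8$. It also covers $\ca C_2$ with boundedly many summands (take a diagonal subgroup if necessary), $\ca C_3$ with a field extension of bounded degree, and $\ca C_7$ with boundedly many tensor factors.
\item[(b)] $X$ preserves a decomposition of $\overline V$ into more than $k$ summands of equal dimension, and some element has at most two cycles on them. This covers the rest of $\ca C_2$, where $X$ induces at least the alternating group on the summands. It also covers the rest of $\ca C_3$, where a field automorphism permutes the Galois conjugate summands cyclically.
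\item[(c)] $X$ preserves a tensor decomposition with more than $k$ factors, and induces at least the alternating group on them. This covers the rest of $\ca C_7$.
\item[(d)] $X$ normalizes an irreducible group $R$ with $R/Z(R)\cong C_\ell^{2a}$, where $d=\ell^a$ and $\ell$ is prime, and induces on $R/Z(R)$ an automorphism of order greater than $k$. This covers $\ca C_6$, where the induced group contains $\Sp_{2a}(\ell)$ or $\Omega^\pm_{2a}(2)$.
\end{itemize}
Take $k$ large in terms of $\delta$. Then $g$ is supplied by Proposition \ref{p:large} and Lemma \ref{l:phi}(i) in case (a), by Lemma \ref{l:phi}(ii) in case (b), by Lemma \ref{l:phi}(iv) in case (c), and by Lemmas \ref{l:cyc} and \ref{l:phi}(v) in case (d).
\end{proof}

Theorem \ref{t:simple} is now proved, and with it Theorem \ref{t:main}.

\section{Proof of Corollary \ref{c:poly}}\label{s:cor}

Suppose that $G$ is primitive of degree $n$ and $f(G)>n^\eps$. By Theorem \ref{t:main}, the ranks of the composition factors of $G$ are bounded in terms of $\eps$. The theorem of Babai, Cameron and P\'alfy \cite{BCP} states that a primitive group whose alternating and classical composition factors have bounded rank has order at most $n^c$, where $c$ depends only on the bound. This gives (i).

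In (ii), the hypotheses say that the Galois group of $h$ is primitive on the roots and has order greater than $n^c$. So it contains an element $g$ as in (i). By the Frobenius density theorem \cite{SL}, for a set of primes $p$ of positive density the degrees of the irreducible factors of $h$ modulo $p$ are the cycle lengths of $g$. For these primes, apart from finitely many, $h$ has exactly $\fp(g)$ roots in $\F_p$. \qed

\begin{thebibliography}{99}

\bibitem{A} M. Aschbacher, On the maximal subgroups of the finite classical groups, {\it Invent. Math.} {\bf 76} (1984), 469--514.

\bibitem{BCP} L. Babai, P.J. Cameron and P.P. P\'alfy, On the orders of primitive groups with restricted nonabelian composition factors, {\it J. Algebra} {\bf 79} (1982), 161--168.

\bibitem{FT} W. Feit and J. Tits, Projective representations of minimum degree of group extensions, {\it Canad. J. Math.} {\bf 30} (1978), 1092--1102.

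\bibitem{GGL} D. Garzoni, R.M. Guralnick and M.W. Liebeck, On a conjecture of Peter Neumann on fixed points in permutation groups, preprint (arXiv:2602.03832), 2026.

\bibitem{GM} R.M. Guralnick and G. Malle, Products of conjugacy classes and fixed point spaces, {\it J. Amer. Math. Soc.} {\bf 25} (2012), 77--121.

\bibitem{GMar} R.M. Guralnick and A. Mar\'oti, Average dimension of fixed point spaces with applications, {\it Adv. Math.} {\bf 226} (2011), 298--308.

\bibitem{GS} R.M. Guralnick and J. Saxl, Generation of finite almost simple groups by conjugates, {\it J. Algebra} {\bf 268} (2003), 519--571.

\bibitem{GT} R.M. Guralnick and P.H. Tiep, First cohomology groups of Chevalley groups in cross characteristic, {\it Ann. of Math.} {\bf 174} (2011), 543--559.

\bibitem{Ha} G. Hal\'asz, Estimates for the concentration function of combinatorial number theory and probability, {\it Period. Math. Hungar.} {\bf 8} (1977), 197--211.

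\bibitem{H} J.E. Humphreys, {\it Introduction to Lie algebras and representation theory}, Graduate Texts in Mathematics, 9, Springer, 1972.

\bibitem{IKMM} I.M. Isaacs, T.M. Keller, U. Meierfrankenfeld and A. Moret\'o, Fixed point spaces, primitive character degrees and conjugacy class sizes, {\it Proc. Amer. Math. Soc.} {\bf 134} (2006), 3123--3130.

\bibitem{J} J.C. Jantzen, {\it Representations of algebraic groups}, Second edition, Amer. Math. Soc., 2003.

\bibitem{KL} P.B. Kleidman and M.W. Liebeck, {\it The subgroup structure of the finite classical groups}, London Math. Soc. Lecture Note Series, 129, Cambridge Univ. Press, 1990.

\bibitem{LaS} V. Landazuri and G.M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, {\it J. Algebra} {\bf 32} (1974), 418--443.

\bibitem{LP} M. Larsen and R. Pink, Finite subgroups of algebraic groups, {\it J. Amer. Math. Soc.} {\bf 24} (2011), 1105--1158.

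\bibitem{L} M.W. Liebeck, On minimal degrees and base sizes of primitive permutation groups, {\it Arch. Math.} {\bf 43} (1984), 11--15.

\bibitem{LPS} M.W. Liebeck, C.E. Praeger and J. Saxl, On the O'Nan--Scott theorem for finite primitive permutation groups, {\it J. Aust. Math. Soc. A} {\bf 44} (1988), 389--396.

\bibitem{LS} M.W. Liebeck and J. Saxl, Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces, {\it Proc. London Math. Soc.} {\bf 63} (1991), 266--314.

\bibitem{MT} G. Malle and D. Testerman, {\it Linear algebraic groups and finite groups of Lie type}, Cambridge Univ. Press, 2011.

\bibitem{N} P.M. Neumann, A study of some finite permutation groups, DPhil Thesis, University of Oxford, 1966.

\bibitem{SS} D. Segal and A. Shalev, On groups with bounded conjugacy classes, {\it Quart. J. Math.} {\bf 50} (1999), 505--516.

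\bibitem{SL} P. Stevenhagen and H.W. Lenstra, Chebotar\"ev and his density theorem, {\it Math. Intelligencer} {\bf 18} (1996), 26--37.

\end{thebibliography}

\end{document}
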